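\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ssw}{sw}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tors}{Tors}
\newcommand{\Spinc}{\ensuremath{\mathrm{Spin}^c}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
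\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Surgery formula for arbitrary framed links]
{Surgery formula for Seiberg--Witten invariants along arbitrary framed links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the surgery formula of Braun and N\'emethi, and its multivariable
version due to L\'aszl\'o, Nagy and N\'emethi, from negative definite plumbings
to arbitrary framed links. If the ends of the surgery cobordism are rational
homology spheres, the difference of their normalized Seiberg--Witten invariants
is the periodic constant of an explicit counting function built from the
torsions of the sublinks. There is no condition on the signature, the \Spinc{}
structure or the intermediate surgeries. We also treat closed $3$-manifolds with
arbitrary first Betti number, for all framed links whose components are
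rationally null-homologous.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Braun and N\'emethi \cite[Theorem 1.0.1]{BN} showed that deleting a vertex of a
negative definite plumbing tree changes the normalized Seiberg--Witten invariant
by the periodic constant of a zeta function. N\'emethi \cite{N} proved the
analogous formula for the deletion of all the vertices, and L\'aszl\'o, Nagy and
N\'emethi \cite{LNN} for any set of vertices. The authors of \cite{LNN} remark in
their introduction that they know of no extension of such formulas to arbitrary
$3$-manifolds. We give this extension in \eqref{eq:main}. The notation needed for
the statement follows; the normalizations are fixed in \S\ref{s:prelim}.

Let $L=\bigcup_{w\in\cV}K_w$ be an oriented framed link in an oriented rational
homology sphere $Y$. Let $Y_L$ be the result of the surgery, and $W$ the
$2$-handle cobordism from $Y$ to $Y_L$, with signature $\sign(W)$. Let $M$ be the
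exterior of $L$. The group $G=H_1(M;\Z)\cong H^2(W;\Z)$ acts on $\cS=\Spinc(W)$,
and we write the action as $x+g$. The symbols $\ssw_x(Y)$ and $\ssw_x(Y_L)$ denote
the Seiberg--Witten invariants of the restrictions of $x$, with the sign
convention of \cite{BN}. For $\sigma\in\Spinc(Y_L)$, let $\cS_\sigma\subset\cS$ be
the set of extensions of $\sigma$.

Let $\mu_w,\ell_w\in G$ be the meridian and the framing longitude of $K_w$. The
meridians identify $G\otimes\R$ with $\R^{\cV}$, and the $\ell_w$ become the
columns of the rational linking matrix $\Lambda$. The \emph{coordinates} $x_w$ of
$x\in\cS$ are those of $c_1(x)/2$. We say that $x$ lies in a subset of $\R^\cV$ if
its coordinate vector does. For $I\subset\cV$, let $\Lambda_I$ be the
corresponding principal submatrix, and put
\[
 \ve_I=\sgn\det(-\Lambda_I)\in\{-1,0,1\},\qquad \ve_\emptyset=1 .
\]

For $I\neq\emptyset$, let $M_I$ be the exterior of the sublink indexed by $I$, and
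let $G_I=H_1(M_I;\Z)$. Each $x\in\cS$ determines a Reidemeister--Turaev torsion
$\tau_{I,x}$ of $M_I$. We expand the \emph{zeta function} of the sublink in
non-negative powers of the meridians:
\begin{equation}\label{eq:zeta}
 Z_{I,x}=\frac{\tau_{I,x}}{\prod_{w\in I}(1-t^{\mu_w})}
 =\sum_{g\in G_I}z_I(x+g)\,t^g .
\end{equation}
This defines functions $z_I\colon\cS\to\Z$. We sum them over the polyhedra
\[
 P_I(p)=p-\sum_{w\in I}[0,\infty)\,\mu_w-\sum_{w\notin I}[0,1]\,\ell_w
 \qquad(p\in\R^\cV).
\]
A point of $\R^\cV$ is \emph{generic} if it lies on no rational affine hyperplane.
Fix a generic $\eta\in(0,1)^\cV$. If $\det\Lambda\neq0$, the \emph{counting
function} of $L$ is the finite sum
\begin{equation}\label{eq:Q}
 Q(x)=\ve_\cV\sum_{\emptyset\neq I\subset\cV}\ve_{\cV\setminus I}
 \sum_{y\in\cS_\sigma\cap P_I(x+\Lambda\eta)}z_I(y),
 \qquad \sigma=x|_{Y_L}.
\end{equation}
Choose $g\in G$ with positive coordinates which is an integral combination of the
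$\mu_w$, and also of the $\ell_w$. If $Q(x+kg)$ is a polynomial in $k$ for large
$k$, its constant term is the \emph{periodic constant} $\pc(x)$.

\begin{theorem}\label{thm:main}
Let $L$ be any oriented framed link such that $Y$ and $Y_L$ are rational homology
spheres. Then for every \Spinc{} structure $x$ of $W$ the periodic constant
exists, it is independent of $\eta$ and $g$, and
\begin{equation}\label{eq:main}
 \ssw_x(Y_L)-\ssw_x(Y)+\frac{c_1(x)^2-\sign(W)}{8}=-\pc(x).
\end{equation}
If all the coordinates of $x$ are sufficiently large, then $\pc(x)=Q(x)$.
\end{theorem}

\begin{remark}
The matrix $\Lambda$ may be indefinite. Surgery on a proper sublink need not give
a rational homology sphere; the corresponding term of \eqref{eq:Q} is then absent.
The proper sublinks cannot be omitted from \eqref{eq:Q} in general, since
$Z_{\cV,x}=0$ for a split link. Rational Dehn surgeries are covered too, after
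adding the usual chains of unknots.
\end{remark}

The homological assumptions on $Y$ and $Y_L$ can also be removed. The definitions
of $\ssw$, $z_I$ and the coordinates are given in this generality in
\S\ref{s:prelim}. Put
\begin{equation}\label{eq:zempty}
 z_\emptyset(x)=-\ssw_x(Y)+
 \begin{cases}
 (c_1(x)^2-\sign(W))/8&\text{if }b_1(Y_L)=0,\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}
Call $L$ \emph{exceptional} if $b_1(Y)=0$ and $\det\Lambda=0$. We always orient an
exceptional link so that $\ker\Lambda$ contains a non-zero vector with
non-negative entries; this is achieved by reversing some components. Other links
may be oriented arbitrarily.

\begin{theorem}\label{thm:general}
Let $Y$ be a closed connected oriented $3$-manifold, and let $L\subset Y$ be a
framed link whose components have finite order in $H_1(Y;\Z)$. Fix
$\sigma\in\Spinc(Y_L)$. Then for every generic $p$ with sufficiently large
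coordinates
\begin{equation}\label{eq:general}
 \sum_{I\subset\cV}\ve_{\cV\setminus I}\sum_{y\in\cS_\sigma\cap P_I(p)}z_I(y)
 =-\ve(L)\,\ssw_\sigma(Y_L).
\end{equation}
The sign $\ve(L)=\pm1$, defined in \S\ref{ss:one}, does not depend on $\sigma$, and
it equals $\ve_\cV$ if $\det\Lambda\neq0$.
\end{theorem}

\begin{remark}
The finite order condition cannot be dropped. Take $K=S^1\times\mathrm{pt}$ in
$Y=(S^1\times S^2)\#\Sigma$, where $\Sigma$ is an integral homology sphere. The
torsions of $Y$ and of the exterior of $K$ do not depend on $\Sigma$, whereas
$\ssw(Y_K)$ is the Casson invariant of $\Sigma$.
\end{remark}

By Nicolaescu \cite{Nic}, $\ssw$ is a combination of the Casson--Walker invariant
and the torsion, and general surgery formulas are known for these two invariants
separately: see Lescop \cite{Les} and Turaev \cite{TuS}. Turaev's formula also
computes $\ssw$ when $b_1(Y_L)>0$ and $Y$ is an integral homology sphere; we compare
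it with \eqref{eq:general} in \S\ref{ss:split}. The formulas obtained from exact
triangles, such as the one in \cite{Ru}, relate three manifolds and sum over
\Spinc{} structures. The feature of \cite{BN,LNN} which \eqref{eq:main} retains is
that two invariants, each in one \Spinc{} structure, are compared through an
integral count of coefficients. The shape of the polyhedra $P_I(p)$ was suggested
by the truncations of the link surgery complex of Manolescu and Ozsv\'ath
\cite{MO}, although we use no Floer homology.

The inputs of the proof are Nicolaescu's theorem, Turaev's theory of torsion, and
Walker's formula for a single knot. In \S\ref{s:ident} we construct a `polynomial
part' of the zeta function, and show by a degree argument that the left hand side
of \eqref{eq:general} is the sum of its coefficients. In \S\ref{s:add} and
\S\ref{s:proof} we show that this sum is preserved, up to an explicit sign, by
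surgery on one component. The results of \cite{BN,N,LNN} are not used as a starting
point; they are recovered in \S\ref{s:app}. Examples appear in \S\ref{s:ex}.

\section{Application to definite links and plumbings.}\label{s:app}

\subsection{Formulas with a single zeta function}

In two cases the proper sublinks are not needed, and \eqref{eq:main} takes the
form it has in \cite{LNN} and \cite{BN}, respectively.

\begin{theorem}\label{thm:def}
In Theorem \ref{thm:main}, suppose that $\Lambda$ is negative definite and that all
the entries of $\Lambda^{-1}$ are negative. If all the coordinates of $x$ are
sufficiently large, then $Q(x)$ equals the finite sum
\begin{equation}\label{eq:LNN}
 \sum_{l\in\Z^\cV,\ l\not\leq0}z_\cV\Big(x+\sum_wl_w\ell_w\Big).
\end{equation}
\end{theorem}

Next, let $L$ be a knot with longitude $\ell$ and self-linking number
$\Lambda\neq0$. Put $z=z_\cV$ and
\[
 \cH_x(s)=
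 \begin{cases}
 \sum_{j\in\Z}z(x-j\ell)\,s^j&\text{if }\Lambda<0,\\
 \sum_{j\in\Z}z(x+(j+1)\ell)\,s^j&\text{if }\Lambda>0.
 \end{cases}
\]
This is a rational function. Let $\cH_x^{\rm pol}$ be the Laurent polynomial for
which $\cH_x-\cH_x^{\rm pol}$ is regular at $0$ and vanishes at infinity.

\begin{corollary}\label{cor:knot}
For every framed knot with $\Lambda\neq0$ in a rational homology sphere, and every
$x\in\Spinc(W)$,
\[
 \ssw_x(Y_L)-\ssw_x(Y)+\frac{c_1(x)^2-\sgn\Lambda}{8}
 =\sgn(\Lambda)\,\cH^{\rm pol}_x(1).
\]
\end{corollary}

\subsection{Plumbed manifolds}\label{ss:plumb}

Let $\Gamma$ be a tree with vertex set $\cV$ and arbitrary integer weights $b_w$.
Let $L\subset S^3$ be the associated link of unknots, with a positive clasp for each
edge. In the notation of \cite{BN}, $\mu_w=E_w^*$ and $\ell_w=E_w$. Define
$x_{\rm can}$ by $c_1(x_{\rm can})=\sum_w(b_w+2)\mu_w$, and let $\delta_w(I)$ be the
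degree of $w$ in the subgraph spanned by $I$. Then
\begin{equation}\label{eq:tree}
 Z_{I,x_{\rm can}}=
 \begin{cases}
 \prod_{w\in I}(1-t^{\mu_w})^{\delta_w(I)-2}&\text{if this subgraph is connected,}\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}
Thus \eqref{eq:general} expresses the Seiberg--Witten invariants of every plumbing
tree, definite or not, by finite sums of products of binomial coefficients.

Suppose that $\Gamma$ is negative definite, and fix $\emptyset\ne I\subset\cV$.
Perform the surgeries indexed by $\cV\setminus I$. The remaining link lies in the
connected sum of the manifolds plumbed from the components of $\Gamma\setminus I$.
The inverse of its linking matrix is a principal block of the inverse intersection
matrix, so Theorem \ref{thm:def} applies. By \eqref{eq:torres2}, its zeta function is
the image of $Z_{\cV,x}$ modulo the $\ell_w$ with $w\notin I$. (The expansions agree,
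as each $\mu_w$ becomes a non-zero, non-negative combination of the remaining
meridians.) Hence \eqref{eq:LNN} is the counting function of the reduced Poincar\'e
series, and we recover the surgery formulas of \cite[\S3]{LNN}.

For $I=\{v\}$, the hypothesis on the \Spinc{} structure in \cite[Theorem 1.0.1]{BN}
says that the function $\cH_{\sigma,v}(t)$ used there equals $t^q\cH_x(t^D)$ with
$0\le q<D=|H_1(Y_L)|$. So that theorem is a case of Corollary \ref{cor:knot}.

The proofs of Theorem \ref{thm:def}, Corollary \ref{cor:knot} and \eqref{eq:tree} are
in \S\ref{s:appproof}.

\section{Preliminaries and notations.}\label{s:prelim}

From now on $Y$ and $L$ are as in Theorem \ref{thm:general}, and $b=b_1(Y)$. The
meridians are linearly independent in $G\otimes\Q$, where
$\ell_u=\sum_w\Lambda_{wu}\mu_w$. Thus $b_1(Y_L)=b+\dim\ker\Lambda$. We put
$M_\emptyset=Y$.

\subsection{The Reidemeister--Turaev torsion.}\label{ss:torsion}

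We recall the following facts from \cite[\S\S1, 3, 5, 7]{TuS} and
\cite[Chapters II, V--VII]{TuB}. Let $N$ be a compact connected oriented
$3$-manifold whose boundary consists of $r\geq0$ tori, and let $H=H_1(N;\Z)$. Its
Euler structures form an $H$-torsor, and have Chern classes $c(e)\in H$ with
$c(e+h)=c(e)+2h$. An Euler structure $e$ and a homology orientation $\omega$
determine the torsion $\tau=\tau(N,e,\omega)$, which lies in the ring of fractions
of $\Z[H]$.

\begin{enumerate}
\item[(T1)] One has $\tau(N,e+h,\pm\omega)=\pm t^h\tau$ and
$\bar\tau=(-1)^rt^{-c(e)}\tau$, where the bar sends $t^h$ to $t^{-h}$.
\item[(T2)] If $b_1(N)\geq2$, then $\tau\in\Z[H]$. If $b_1(N)=1$, then
$(1-t^h)^{2-r}\tau\in\Z[H]$ for every $h\in H$. If $b_1(N)=0$, then $\tau\in\Q[H]$
and its coefficients add up to $0$. In particular, $\tau$ can be evaluated at every
non-trivial character $H\to\C^*$.
\item[(T3)] Let $N'$ be obtained by gluing to $N$ a solid torus with oriented core
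$\kappa$. Gluing $e$ to the Euler structure of the solid torus with Chern class
$-\kappa$ gives $e'$ with $c(e')=c(e)-\kappa$, and $\omega$ induces a homology
orientation $\omega'$. At every non-trivial character of $H_1(N';\Z)$,
\[
 \tau(N,e,\omega)=(1-t^\kappa)\,\tau(N',e',\omega').
\]
If several solid tori are glued, the induced data do not depend on the order.
\end{enumerate}
Our $\omega'$ is the opposite of the one in \cite[3.2]{TuS}, which replaces
$t^\kappa-1$ by $1-t^\kappa$. It is determined by $\omega$ and the real homology
sequence of $(N',N)$. If $b_1(N')>0$, the identity in (T3) is an identity of
rational functions.

\subsection{\texorpdfstring{\Spinc}{Spin-c} structures.}

Write $W$ as the union of $M\times[0,1]$ and $4$-balls $B_w$, with
\[
 \partial B_w=U_w\cup(T_w\times[0,1])\cup U'_w .
\]
Here $U_w\subset Y$ and $U_w'\subset Y_L$ are the solid tori glued to the boundary
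torus $T_w$ of $M$. We orient their cores by $\ell_w$ and $\mu_w$, respectively. By
excision and duality, $H^2(W)\cong H^2(M,\partial M)\cong G$. For links in $S^3$, the
formula below is the comparison of charges and Chern vectors due to Deloup and
Massuyeau \cite{DM}.

\begin{lemma}\label{lem:spinc}
There is a bijection $x\mapsto e_x$ from $\cS$ to the Euler structures of $M$ such
that $e_{x+g}=e_x-g$, the restrictions of $x$ to $Y$ and $Y_L$ are conjugate to the
structures induced by $e_x$, and
\begin{equation}\label{eq:chern}
 c_1(x)=-c(e_x)+\sum_{w\in\cV}(\mu_w+\ell_w).
\end{equation}
\end{lemma}

\begin{proof}
Represent an Euler structure $e$ by a vector field, and extend it over the $U_w$ and
$U_w'$ as in (T3). Together with the direction of $[0,1]$, it defines an almost
complex structure over $Y\cup(M\times[0,1])\cup Y_L$. The associated \Spinc{}
structure extends uniquely over the $4$-cells $B_w$. This construction is
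$G$-equivariant, hence bijective.

The Chern class of the result is the sum of the relative Chern classes over $M$, the
$U_w$ and the $U_w'$. The coboundary of the class in $H^1(T_w)$ dual to a curve
$\gamma$ gives, in terms of Poincar\'e duals, the relation
$[\gamma]_M=[\gamma]_{U_w}+[\gamma]_{U_w'}$ in $H^2(W)$. Taking $\gamma=\ell_w$ and
$\gamma=\mu_w$, we see that the two cores represent $\ell_w$ and $\mu_w$. So the Chern
class is $c(e)-\sum_w(\mu_w+\ell_w)$. Let $x$ be the conjugate structure.
\end{proof}

For each $w$, fix a homomorphism $F_w\colon G_{\{w\}}\to\Q$ with $F_w(\mu_w)=1$, and
pull it back to $G$. Then $F_w(\mu_u)=\delta_{wu}$ and $F_w(\ell_u)=\Lambda_{wu}$. The
coordinates are $x_w=F_w(c_1(x))/2$. If $b=0$, then $F_w$ is unique. In general, a
different choice only translates the coordinates on each $\cS_\sigma$, because
$\cS_\sigma$ is an orbit of the group generated by the $\ell_w$. A bounded subset of
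$\R^\cV$ contains finitely many elements of $\cS_\sigma$.

\subsection{Signs and the Seiberg--Witten invariant.}\label{ss:signs}

Let $\alpha$ and $\beta$ be bases of $H_1(Y;\R)$ and $H_2(Y;\R)$ which are dual under
intersection. Lifting them to $M_I$, for $I=\{1,\dots,k\}$, we get homology
orientations
\begin{align*}
 \omega_\emptyset&=([\mathrm{pt}],\alpha,\beta,[Y]),\\
 \omega_I&=([\mathrm{pt}],\mu_1,\dots,\mu_k,\alpha,[T_1],\dots,[T_{k-1}],\beta),
\end{align*}
where $T_w=\partial U_w$. They depend neither on the choices nor on the numbering,
cf.\ \cite[3.1]{TuS}. In these bases the homology sequence of
$(M_{I\setminus k},M_I)$ depends only on $k$ and $b$. Hence we can, and do, multiply
the $\omega_I$ by signs depending only on $|I|$ and $b$ so that $\omega_I$ always
induces $\omega_{I\setminus w}$. For $b>0$ we leave $\omega_\emptyset$ unchanged. For
$b=0$ we choose its sign so that the torsion is that of \cite[\S3.4]{BN}.

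Let $\tau_{I,x}$ be the torsion of $M_I$ for $\omega_I$ and the Euler structure induced
by $e_x$. Then $\tau_{I,x+g}=t^{-g}\tau_{I,x}$, so \eqref{eq:zeta} makes sense, with
$z_I(x)$ the constant term of $Z_{I,x}$. By (T3), for $w\in I$,
\begin{equation}\label{eq:torres1}
 \tau_{I,x}=(1-t^{\ell_w})\,\tau_{I\setminus w,x}\quad\text{modulo }\mu_w .
\end{equation}

Let $\cT_x(Y)$ be the constant term of $\tau_{\emptyset,x}$. If $b=0$, it is invariant
under conjugation by (T1), and \cite[Theorem 2.4]{Nic} states that
\begin{equation}\label{eq:nic}
 \ssw_x(Y)=\frac{\lambda(Y)}{|H_1(Y)|}-\cT_x(Y),
\end{equation}
where $\lambda$ is the Casson--Walker invariant in the normalization of \cite{Les}.

If $b>0$, we put $\ssw_x(Y)=-\cT_x(Y)$. By \cite{MT,TuSW}, this is the Seiberg--Witten
invariant up to an overall sign, which our definition fixes. For $b=1$ there are two
chambers: we choose an orientation of $H_1(Y;\R)$ and expand the torsion in the
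positive direction. If $b_1(Y)=b_1(Y_L)=1$, we use the orientations which correspond
in $H_1(W;\R)$. If $L$ is exceptional and $b_1(Y_L)=1$, we use the orientation in which
all the meridians are non-negative.

\subsection{Surgery on a distinguished component.}\label{ss:one}

Fix $v\in\cV$ with $\Lambda_{vv}\neq0$, and write $\ve_v=\sgn(-\Lambda_{vv})$. Let $Y'$
be the surgery on $K_v$, and $L'\subset Y'$ the remaining link, indexed by
$\cV'=\cV\setminus v$. Objects attached to $L'$ carry a prime. Then $b_1(Y')=b$,
$Y'_{L'}=Y_L$, $G'=G/\ell_v$ and $\cS'=\cS/\ell_v$. By \eqref{eq:chern} and (T3), the
projection $\cS\to\cS'$ preserves $c_1$. We take
\begin{equation}\label{eq:schur}
 F'_w=F_w-\frac{\Lambda_{wv}}{\Lambda_{vv}}F_v,\qquad\text{so that}\qquad
 x'_w=x_w-\frac{\Lambda_{wv}}{\Lambda_{vv}}x_v .
\end{equation}
The matrix $\Lambda'$ is the Schur complement of $\Lambda_{vv}$ in $\Lambda$. In
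particular, $\ve_\cV=\ve_v\ve'_{\cV'}$, and $\ker\Lambda$ projects isomorphically onto
$\ker\Lambda'$. So the conventions on exceptional links pass to $L'$. If $b_1(Y_L)=0$,
then $c_1(x)^2=4\sum(\Lambda^{-1})_{uw}x_ux_w$, and completing the square gives
\begin{equation}\label{eq:zdiff}
 z_\emptyset(x)-z'_\emptyset(x)=\ssw_x(Y')-\ssw_x(Y)
 +\frac{x_v^2}{2\Lambda_{vv}}-\frac{\sgn\Lambda_{vv}}8 .
\end{equation}

For $I\subset\cV'$, the manifold $M_{I\cup v}$ is also a link exterior in $Y'$. The new
component is the core of $U_v'$, with longitude $\mu_v$ and meridian $-\ell_v$.
Replacing $\mu_v$ by $-\ell_v$ in the basis of \S\ref{ss:signs} multiplies
$\omega_{I\cup v}$ by $\ve_v$. Therefore $\omega_{I\cup v}$ induces $\ve_v\omega_I'$, and
\begin{equation}\label{eq:torres2}
 \tau_{I\cup v,x}=\ve_v(1-t^{\mu_v})\,\tau'_{I,x}\quad\text{modulo }\ell_v .
\end{equation}

For any $L$, define $\ve(L)$ as follows: when all the $U_w'$ are glued in, $\omega_\cV$
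induces $\ve(L)$ times the orientation $\omega_\emptyset$ of $Y_L$. By the above,
\begin{equation}\label{eq:epsL}
 \ve(L)=\ve_v\,\ve(L').
\end{equation}

\subsection{Knots in rational homology spheres.}\label{ss:knots}

Let $b=0$ and $\cV=\{v\}$; we drop the index $v$ from $F$, $\mu$ and $\ell$. Let
$H=H_1(Y;\Z)$, and let $d$ be the order of the knot in $H$. Then $F(G)=\frac1d\Z$ and
$|H|=d\,|\Tors G|$. Let $\Delta$ be the symmetrized Alexander polynomial of $M$, in the
generator of $G/\Tors G$, scaled so that $\Delta(1)=1$. At the character $e^{uF}$,
\begin{equation}\label{eq:alex}
 \tau_{\cV,x}(e^{uF})=-\frac{|H|}{d}\,
 e^{(\frac{1+\Lambda}2-x_v)u}\,\frac{\Delta(e^{u/d})}{2\sinh(u/2d)} .
\end{equation}
This is the standard relation between the torsion and the Alexander polynomial
\cite[Chapter II]{TuB}. The exponent is dictated by (T1) and \eqref{eq:chern}. With the
homology orientation $\omega_\cV$ the sign is the same for all knots, so it can be read
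off from the $(-3)$-framed unknot. There \eqref{eq:torres2} turns $\pm t^g/(1-t^\mu)$
into the lens space torsion $\pm t^g/(1-t^\mu)^2$, whose sign in \cite[\S3.4]{BN} is $+$.

If $\Lambda\neq0$, Walker's surgery formula (\cite{Wa}, \cite[1.4.8, T2]{Les}) reads
\begin{equation}\label{eq:walker}
 \frac{\lambda(Y_L)}{|H_1(Y_L)|}-\frac{\lambda(Y)}{|H|}
 =\frac1\Lambda\left(\frac{\Delta''(1)}{2d^2}-\frac{d^{-2}+1+\Lambda^2}{24}\right)
 +\frac{\sgn\Lambda}8 .
\end{equation}

Finally, let $R_x$ be $Z_{\cV,x}$ or, if $\Lambda\ne0$, $Z_{\cV,x}/(1-t^\ell)$. Expand it
in the direction of increasing $F$. For large $x_v$, its constant term is
\begin{equation}\label{eq:res}
 -\frac1{|H|}\sum_\rho\Res_{u=0}R_x(\rho\,e^{uF})\,du ,
\end{equation}
where $\rho$ runs over the poles, which are finitely many characters of finite order.
Indeed, the character group of $G$ consists of $|\Tors G|$ copies of $\C^*$, with
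coordinate $s$. The constant term is the average over these copies of
$\Res_{s=0}R_x\,ds/s$. For large $x_v$ there is no pole at $s=\infty$. Since
$ds/s=du/d$, the residue theorem gives \eqref{eq:res}.

\section{Identities about zeta coefficients and polynomial parts.}\label{s:ident}

For a function $f$ on $\cS$ and $g\in G$, put $\nabla_gf(x)=f(x)-f(x-g)$. On generating
series this is multiplication by $1-t^g$. We write $\nabla_w=\nabla_{\ell_w}$ and
$\nabla_I=\prod_{w\in I}\nabla_w$. Put $n=|\cV|$ and $m=\max|\Lambda_{uw}|$.

\begin{lemma}\label{lem:stable}
There is a constant $C_0>0$ such that for all $w\in I\subset\cV$
\begin{align}
 z_I(x)&=0&&\text{if }x_w<-C_0,\label{eq:Z1}\\
 z_I(x)&=\nabla_wz_{I\setminus w}(x)&&\text{if }x_w>C_0 .\label{eq:Z2}
\end{align}
If $L$ is exceptional, \eqref{eq:Z2} is claimed only for $|I|\geq2$.
\end{lemma}

\begin{proof}
The first identity follows from (T2). If $|I|\geq2$ or $b>0$, then $\tau_{I,x}$ is a
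polynomial. Let $a(x)$ be its constant term. Then
$z_I(x)=\sum a(x-\sum_{u\in I}k_u\mu_u)$, summed over all $k_u\geq0$. For large $x_w$ we
may let $k_w$ run through $\Z$. This amounts to reducing the torsion modulo $\mu_w$, so
\eqref{eq:Z2} follows from \eqref{eq:torres1}.

Let $I=\{w\}$ and $b=0$. We apply \eqref{eq:res} to $Z_{I,x}$, whose poles are characters
of $H$. By \eqref{eq:alex}, the trivial character contributes $x_w-\Lambda_{ww}/2$. By
\eqref{eq:torres1}, the others contribute
\[
 \frac1{|H|}\sum_{\rho\neq1}(1-\rho(\ell_w))\,\tau_{\emptyset,x}(\rho)
 =\cT_x(Y)-\cT_{x-\ell_w}(Y).
\]
Since $\nabla_w(c_1^2/8)(x)=x_w-\Lambda_{ww}/2$, the total is $\nabla_wz_\emptyset(x)$ by
\eqref{eq:nic}.
\end{proof}

The next notion replaces the Euclidean division which defines the polynomial part in
\cite{BN}. For negative definite plumbings, a different multivariable division is
studied in \cite{LSz}.

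\begin{definition}
A \emph{division} for $(L,\sigma)$ is a family of functions
$g_I\colon\cS_\sigma\to\Q$, $I\subset\cV$, such that for some constant $C$:
\begin{enumerate}
\item[(D1)] if $g_I(x)\neq0$, then $x_w\geq-C$ for all $w$, and $x_w\leq C$ for $w\in I$;
\item[(D2)] $z_I(x)=\sum_{J\subset I}\nabla_{I\setminus J}\,g_J(x)$ whenever $x_w>C$ for
all $w\notin I$.
\end{enumerate}
The finitely supported function $g_\cV$ is its \emph{polynomial part}.
\end{definition}

\begin{lemma}\label{lem:exist}
A division exists.
\end{lemma}

\begin{proof}
If $L$ is exceptional, a non-zero linear form with non-negative coefficients is constant
on $\cS_\sigma$. We then enlarge $C_0$ so that no point of $\cS_\sigma$ has all its
coordinates greater than $C_0$. Thus, in all cases, \eqref{eq:Z2} holds at those
$x\in\cS_\sigma$ which satisfy $x_w>C_0$ and $x_u>C_0$ for all $u\notin I$.

Let $\theta_I$ be the characteristic function of
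$\{x: x_u>C_0+m|I|\text{ for all }u\notin I\}$. Define recursively
\[
 g_I=\theta_I\cdot\Big(z_I-\sum_{J\subsetneq I}\nabla_{I\setminus J}\,g_J\Big).
\]
Then the identity in (D2) holds wherever $\theta_I=1$. We prove (D1) by induction on
$|I|$. The lower bound for $x_w$ comes from $\theta_I$ if $w\notin I$, and from
\eqref{eq:Z1} and induction if $w\in I$. Now let $w\in I$, let $x_w$ be large, and let
$\theta_I(x)=1$. The terms with $w\in J$ vanish at $x$ by induction, so \eqref{eq:Z2} gives
\[
 g_I(x)=\nabla_w\Big(z_{I\setminus w}
 -\sum_{J\subset I\setminus w}\nabla_{(I\setminus w)\setminus J}\,g_J\Big)(x).
\]
This is zero, because $\theta_{I\setminus w}=1$ both at $x$ and at $x-\ell_w$.
\end{proof}

\begin{proposition}\label{prop:degree}
Let $(g_I)$ be a division with constant $C$. If $p$ is generic and $p_w>C+nm$ for all $w$,
then the left hand side of \eqref{eq:general} equals $\sum_{y\in\cS_\sigma}g_\cV(y)$.
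\end{proposition}

\begin{proof}
Let $\chi_I$ be $\ve_{\cV\setminus I}$ times the characteristic function of $P_I(p)$. On
$P_I(p)$ all the coordinates are bounded above, and those outside $I$ exceed $C$. So (D2)
applies there, and by (D1) all the sums below are finite. With
$\nabla_w^*f(y)=f(y)-f(y+\ell_w)$, summation by parts gives
\begin{equation}\label{eq:parts}
 \sum_I\sum_{y\in\cS_\sigma}\chi_I(y)z_I(y)=\sum_J\sum_{y\in\cS_\sigma}d_J(y)g_J(y),
 \qquad d_J=\sum_{I\supset J}\nabla^*_{I\setminus J}\,\chi_I .
\end{equation}
Clearly $d_\cV=1$ on the support of $g_\cV$. It remains to show, for $J\neq\cV$, that $d_J$
vanishes at the points of $\cS_\sigma$ in the convex set
$\Omega=\{y\in\R^\cV:y_w\leq C\text{ for }w\in J\}$.

Define paths in $\R^\cV$ by
\[
 \gamma_w(u)=
 \begin{cases}
 u\mu_w&u\leq0,\\
 -u\ell_w&0\leq u\leq1,\\
 -\ell_w-(u-1)\mu_w&u\geq1,
 \end{cases}
\]
and consider the piecewise affine map
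\[
 \Phi\colon\{u\in\R^\cV:u_w\leq0\text{ for }w\in J\}\to\R^\cV,\qquad
 \Phi(u)=p+\sum_w\gamma_w(u_w).
\]
Its affine pieces are indexed by the sets $I=\{w:u_w\notin[0,1]\}\supset J$ and
$A=\{w:u_w>1\}\subset I\setminus J$. Such a piece has image $P_I(p)-\sum_{w\in A}\ell_w$
and Jacobian $(-1)^{|A|}\det(-\Lambda_{\cV\setminus I})$. Since $p$ is generic, rational
points avoid the images of the walls and of the pieces with zero Jacobian. Hence $d_J(y)$
is the local degree of $\Phi$ over $y$.

The map $\Phi$ is proper, as its $w$th coordinate is $-|u_w|+O(1)$. On the boundary of its
domain $u_w=0$ for some $w\in J$, and then $\Phi(u)_w\geq p_w-nm>C$. So the image of the
boundary misses $\Omega$, and the degree is constant on $\Omega$. For $w\notin J$ the $w$th
coordinate is bounded above on the image of $\Phi$, but not on $\Omega$. Thus the degree is
zero.
\end{proof}

Consequently $\sum_yg_\cV(y)$ does not depend on the division, and the left hand side of
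\eqref{eq:general} does not depend on the large generic point $p$. We denote their common
value by $\Theta(L,\sigma)$. It is also independent of the choice of the $F_w$.

\section{Additivity formulas. Proof of Theorems \ref{thm:main} and
\ref{thm:general}.}\label{s:add}

We use the notation of \S\ref{ss:one}. The operator $\nabla_v$ is invertible on the
functions which vanish for $x_v\ll0$. Explicitly,
\begin{equation}\label{eq:inverse}
 \nabla_v^{-1}f(x)=-\ve_v\sum_{\substack{y\in x+\Z\ell_v\\ y_v<x_v+\Lambda_{vv}/2}}f(y).
\end{equation}

\begin{proposition}\label{prop:add}
Suppose that $\Lambda_{vv}\neq0$. Let $I\subset\cV'$, with $I\neq\emptyset$ if $L$ is
exceptional. Then, for all $x$ with $x_v$ greater than some constant, and for all $\sigma$,
\begin{align}
 z'_I(x)&=z_I(x)-\nabla_v^{-1}z_{I\cup v}(x),\label{eq:R}\\
 \Theta(L',\sigma)&=\ve_v\,\Theta(L,\sigma).\label{eq:trans}
\end{align}
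\end{proposition}

We postpone \eqref{eq:R} to \S\ref{s:proof}, and first derive everything else from it.

\begin{proof}[Proof of \eqref{eq:trans}]
Let $(g_J)$ be a division for $(L,\sigma)$, with $C\geq C_0$ so large that \eqref{eq:R}
holds for $x_v>C$. For $J\subset\cV'$ put
\[
 g'_J(x)=\ve_v\sum_{k\in\Z}g_{J\cup v}(x+k\ell_v).
\]
It suffices to show that this is a division for $(L',\sigma)$. On the support of
$g_{J\cup v}$ the coordinate $x_v$ is bounded. So the sum is finite, and (D1) follows from
\eqref{eq:schur}.

We check (D2) for $I\subset\cV'$. If $L$ is exceptional and $I=\emptyset$, the condition is
vacuous for a large constant, as in Lemma \ref{lem:exist}. Otherwise, set
\[
 A=\sum_{J\subset I}\nabla_{I\setminus J}\,g_J,\qquad
 B=\sum_{J\subset I}\nabla_{I\setminus J}\,g_{J\cup v},\qquad C_1=C+nm .
\]
The functions $z_{I\cup v}$, $A$, $\nabla_vA$ and $B$ vanish where $y_v<-C_1$, and $B$ also
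vanishes where $y_v>C_1$.

Take a point of $\cS'_\sigma$ whose coordinates $x'_w$, $w\in\cV'\setminus I$, are large.
Represent it by $x\in\cS_\sigma$ with $C_1<x_v\leq C_1+m$. By \eqref{eq:schur}, every
$y\in x+\Z\ell_v$ with $-C_1\leq y_v\leq x_v$ has $y_w>C$ for all $w\in\cV'\setminus I$.
Hence (D2) for $L$ gives $z_{I\cup v}=\nabla_vA+B$ at these points, and $A(x)=z_I(x)$. By
\eqref{eq:inverse},
\[
 \nabla_v^{-1}z_{I\cup v}(x)=z_I(x)-\ve_v\sum_{k\in\Z}B(x+k\ell_v).
\]
Now \eqref{eq:R} yields $z'_I(x)=\sum_{J\subset I}\nabla_{I\setminus J}\,g'_J(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We must show that $\Theta(L,\sigma)=-\ve(L)\ssw_\sigma(Y_L)$, and that $\ve(L)=\ve_\cV$ if
$\det\Lambda\neq0$. If $\Lambda_{vv}\neq0$, these claims hold for $L$ if and only if they
hold for $L'$, by \eqref{eq:trans}, \eqref{eq:epsL} and $\ve_\cV=\ve_v\ve'_{\cV'}$.

We use induction on $n$. For the empty link, $\Theta=z_\emptyset=-\ssw_\sigma(Y)$ and both
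signs are $1$. Let $n>0$. If some diagonal entry of $\Lambda$ is non-zero, we pass to $L'$.

Suppose that the diagonal vanishes, but $\Lambda_{uw}\neq0$ for some $u,w$. Form $\hat L$ by
adding a small positively oriented meridian $K_0$ of $K_u$ with framing $-1$, and lowering
the framing of $K_u$ by one. A vector $k\in\ker\Lambda$ extends to the new kernel by
$k_0=k_u$, so the orientation convention is preserved. Surgery on $K_0$ gives back $(Y,L)$,
so it is enough to treat $\hat L$. In the order $K_u,K_w,K_0$, the first three leading
principal minors of its linking matrix are
\[
 -1,\qquad-\Lambda_{uw}^2,\qquad\Lambda_{uw}^2 .
\]
They are non-zero. Therefore we may perform these three surgeries in turn, and we arrive at
a link with $n-2$ components.

Finally, suppose that $\Lambda=0$. Then the $\ell_w$ are torsion elements, $\cS_\sigma$ is
finite, and only $I=\cV$ contributes to \eqref{eq:general}. So
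$\Theta=\sum_{y\in\cS_\sigma}z_\cV(y)$. This is the constant term of $Z_{\cV,x}$ modulo all
the $\ell_w$, for any $x\in\cS_\sigma$. By (T3), that series is $\ve(L)$ times the torsion of
$Y_L$. If $b_1(Y_L)=1$, it is expanded in the direction of the meridian, as required in
\S\ref{ss:signs}. Hence $\Theta=\ve(L)\cT_\sigma(Y_L)=-\ve(L)\ssw_\sigma(Y_L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The point $p=x+\Lambda\eta$ is generic, and $\cS_\sigma\cap P_\emptyset(p)=\{x\}$. There are
finitely many $\sigma$. So, whenever all the $x_w$ are large, \eqref{eq:general} reads
\[
 z_\emptyset(x)+Q(x)=-\ssw_x(Y_L).
\]
That is, the left hand side of \eqref{eq:main} equals $-Q(x)$. For an arbitrary $x$, apply
this to $x+kg$ with $k$ large. The restrictions of $x+kg$ to $Y$ and $Y_L$ do not depend on
$k$. Hence the left hand side of \eqref{eq:main} at $x+kg$ is a polynomial in $k$ for all
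$k$, and we evaluate it at $k=0$.
\end{proof}

\section{Proof of \texorpdfstring{\eqref{eq:R}}{the one-component formula}.}\label{s:proof}

\subsection{The error term}

The identity concerns only the sublink indexed by $I\cup v$; for $I=\emptyset$ and $b=0$ this
follows from \eqref{eq:zdiff}. So we assume that $\cV=I\cup v$, and we write $\mu=\mu_v$ and
$\ell=\ell_v$. Consider the function
\begin{equation}\label{eq:E}
 z_I-z'_I-\nabla_v^{-1}z_\cV .
\end{equation}
Since $z_I'$ is $\ell$-periodic, \eqref{eq:Z2} shows that $\nabla_v$ annihilates \eqref{eq:E}
for large $x_v$. Hence there is a unique $\ell$-periodic function $E$ on $\cS$ which agrees
with \eqref{eq:E} for large $x_v$. We have to prove that $E=0$.

\subsection{The case \texorpdfstring{$I\neq\emptyset$ or $b>0$}{of positive Betti
number}}\label{ss:caseA}

In this case $G/\mu$ and $G/\ell$ are infinite. The difficulty is that $\mu$ and $\ell$ may be
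rationally proportional. We separate them by removing two more knots.

\begin{lemma}\label{lem:drill}
Fix $x\in\cS$ and $g\in G$, and put $\pi=(1-t^g)(1-t^{g+\mu})$. There are $f,f'\in\Z[G]$ such
that
\begin{equation}\label{eq:drill}
 \pi\,\tau_{\cV,x}=(1-t^\ell)f+(1-t^\mu)f',
\end{equation}
$f=\pi\tau_{I,x}$ modulo $\mu$, and $f'=\ve_v\pi\tau'_{I,x}$ modulo $\ell$.
\end{lemma}

\begin{proof}
Let $N\subset M$ be the exterior of two disjoint knots $A_1,A_2$ in the classes $g$ and
$g+\mu$. Give $N$ an Euler structure and a homology orientation which induce $e_x$ and
$\omega_\cV$. A $2$-chain in $M$ with boundary $A_2-A_1-\mu$ defines, by intersection, a
homomorphism $H_1(N)\to\Z$ which is $0$ on $\mu$ and $\pm1$ on $\ell$. As $\mu$ has infinite
order, $\mu$ and $\ell$ are linearly independent in $H_1(N)$.

The manifolds $N$, $N\cup U_v$ and $N\cup U'_v$ have at least two boundary tori. By (T2), their
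torsions $\tau$, $\tau_1$ and $\tau_2$ are polynomials. Lift $\tau_1$ to
$\tilde f\in\Z[H_1(N)]$. By (T3), $\tau-(1-t^\ell)\tilde f$ vanishes modulo $\mu$, so it equals
$(1-t^\mu)\tilde f'$ for some $\tilde f'\in\Z[H_1(N)]$. Modulo $\ell$, (T3) gives
$(1-t^\mu)\tau_2=(1-t^\mu)\tilde f'$. By the independence, $1-t^\mu$ is not a zero divisor
modulo $\ell$. Thus $\tilde f'$ is a lift of $\tau_2$.

Let $f,f'$ be the images of $\tilde f,\tilde f'$ in $\Z[G]$. Glue back the neighbourhoods of
$A_1$ and $A_2$ in all three manifolds. By (T3) and \S\ref{ss:one}, the images of $\tau$,
$\tau_1$ and $\tau_2$ are $\pi\tau_{\cV,x}$, $\pi\tau_{I,x}$ and $\ve_v\pi\tau'_{I,x}$.
\end{proof}

Put $D=\prod_{w\in I}(1-t^{\mu_w})$. From \eqref{eq:drill} we get
\[
 \frac{\pi Z_{\cV,x}}{1-t^\ell}=\frac{f/D}{1-t^\mu}+\frac{f'/D}{1-t^\ell}.
\]
Here $1/D$ is expanded as in \eqref{eq:zeta}, and the other denominators in the direction of
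increasing $F_v$. On the supports of $f/D$ and $f'/D$ the function $F_v$ is bounded. So for
large $F_v(h)$ the coefficient of $t^h$ in the first summand is that of $f/D$ modulo $\mu$. In
the second summand it is $-\ve_v$ times that of $f'/D$ modulo $\ell$. By Lemma \ref{lem:drill},
\begin{equation}\label{eq:killE}
 \nabla_g\nabla_{g+\mu}E=0\qquad\text{for every }g\in G.
\end{equation}

There is a non-zero homomorphism $\psi\colon G/\ell\to\Q$ such that $E(x+h)=0$ for
$\psi(h)\ll0$. Indeed, if $w\in I$, take $\psi=F_w'$. We may evaluate \eqref{eq:E} at a
representative whose $v$th coordinate lies in a fixed bounded interval, and then all the terms
vanish by \eqref{eq:schur} and \eqref{eq:Z1}. If $I=\emptyset$, take for $\psi$ a non-zero class
in $H^1(Y;\Q)$, positive for the chosen orientation if $b=1$. It vanishes on $\mu$ and $\ell$,
and the claim follows from (T2).

Choose $g$ with $\psi(g)>0$ and $\psi(g+\mu)>0$. Then $\nabla_g$ and $\nabla_{g+\mu}$ are
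injective on the functions which vanish for $\psi\ll0$. So \eqref{eq:killE} gives $E=0$.

\subsection{The case \texorpdfstring{$I=\emptyset$ and $b=0$}{of rational homology spheres}}

First we show that $E$ is constant. Given $g\in G$, choose a knot $K_0\subset M$ in the class
$g$. Frame it so that the linking matrix of $K_0\cup K_v$ is invertible. By \S\ref{ss:caseA},
this link satisfies
\[
 z_{\{0\}}(x)-z'_{\{0\}}(x)-\nabla_v^{-1}z_{\{0,v\}}(x)=0\qquad\text{for large }x_v .
\]
Add a large multiple of $\mu_0$ to $x$. This makes $x_0$ and $x_0'$ large. It changes neither
$x_v$ nor the bound given by \eqref{eq:Z1} on the range of summation in \eqref{eq:inverse}. So
\eqref{eq:Z2}, with $w=0$, applies to every term, and we get
\[
 \nabla_{\ell_0}\big(z_\emptyset-z'_\emptyset-\nabla_v^{-1}z_{\{v\}}\big)(x)=0 .
\]
By \eqref{eq:zdiff}, the function in parentheses is the pull-back of \eqref{eq:E}. The image of
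$\ell_0$ in $G$ is $g$. Hence $\nabla_gE=0$ for all $g$, and $E$ is constant.

To find the constant, note that $\nabla_v^{-1}z_\cV(x)$ is the constant term of
$Z_{\cV,x}/(1-t^\ell)$. By \eqref{eq:res} and \eqref{eq:zdiff}, for large $F(h)$ the value of
\eqref{eq:E} at $x+h$ is a linear combination of the functions $\rho(h)F(h)^j$, with $\rho$ of
finite order and $j\geq0$. These functions are linearly independent on every half-space
$\{F>C\}$. So $E$ is the sum of the terms with $\rho=1$.

By \eqref{eq:alex}, the contribution of $\rho=1$ to $\nabla_v^{-1}z_\cV(x)$ is
\begin{multline*}
 \Res_{u=0}\frac{e^{-x_vu}\,\Delta(e^{u/d})\,du}
 {2d\sinh(u/2d)\cdot2\sinh(u/2)\cdot2\sinh(\Lambda u/2)}\\
 =\frac1\Lambda\left(\frac{x_v^2}2+\frac{\Delta''(1)}{2d^2}
 -\frac{d^{-2}+1+\Lambda^2}{24}\right).
\end{multline*}
The functions $\cT(Y)$ and $\cT(Y_L)$ have mean zero. So, by \eqref{eq:nic} and
\eqref{eq:zdiff}, the contribution of $\rho=1$ to $z_\emptyset(x)-z'_\emptyset(x)$ is
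\[
 \frac{\lambda(Y_L)}{|H_1(Y_L)|}-\frac{\lambda(Y)}{|H|}+\frac{x_v^2}{2\Lambda}
 -\frac{\sgn\Lambda}8 .
\]
The two contributions are equal by \eqref{eq:walker}. Thus $E=0$, and \eqref{eq:R} is proved.
\qed

\section{Proof of Theorem \ref{thm:def} and Corollary \ref{cor:knot}.}\label{s:appproof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
Fix a division for $(L,\sigma)$ with constant $C$, and let $x\in\cS_\sigma$ have large
coordinates. Write the points of $\cS_\sigma$ as $y=x+\sum_wl_w\ell_w$, and let $\chi$ be the
characteristic function of $\{l\not\leq0\}$. We have $l=\Lambda^{-1}(y-x)$, and the entries of
$\Lambda^{-1}$ are negative. So only finitely many points of the support of $\chi$ have all
their coordinates above a given bound. By (D1) and (D2), the sum \eqref{eq:LNN} is finite and
equals
\[
 \sum_{J\subset\cV}\sum_y\nabla^*_{\cV\setminus J}\chi(y)\,g_J(y).
\]

Put $N_J=\{l\leq0: l_w=0\text{ for }w\notin J\}$. Then $1-\chi$ is the characteristic function
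of $N_\cV$, and for $J\neq\cV$ the function $-\nabla^*_{\cV\setminus J}\chi$ is that of $N_J$.
If $J\neq\emptyset$, then $g_J$ vanishes on $N_J$. Otherwise some $l\in N_J$ would satisfy
$(\Lambda l)_w=y_w-x_w<0$ for all $w\in J$. This implies $l\neq0$ and $l^T\Lambda l>0$, which
contradicts negative definiteness.

Since $N_\emptyset=\{0\}$, the sum \eqref{eq:LNN} equals
\[
 \Theta(L,\sigma)-g_\emptyset(x)=-\ssw_x(Y_L)-z_\emptyset(x)=Q(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:knot}]
Write $\cH_x=\sum_ja_js^j$. By Lemma \ref{lem:stable}, $a_j$ vanishes for $j\ll0$ and is a
quasipolynomial for $j\gg0$. So $\cH_x$ is rational, and its poles in $\C^*$ are roots of unity.
By \eqref{eq:Q},
\[
 Q(x+k\sgn(\Lambda)\ell)=-\sgn(\Lambda)\sum_{j<k}a_j .
\]
For a suitable $N$, the function $\cH_x-\cH_x^{\rm pol}$ is a linear combination of the
functions $s^i(1-s^N)^{-r}$ with $0\leq i<N$ and $r\geq1$. As in \cite[\S7]{BN}, the first $kN$
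coefficients of such a function add up to $\binom{k+r-1}{r}$, which vanishes at $k=0$. Hence
$\pc(x)=-\sgn(\Lambda)\cH_x^{\rm pol}(1)$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tree}]
If the subgraph is disconnected, the sublink is split and its torsion vanishes. Otherwise the
sublink is an unknot or a connected sum of Hopf links, and its torsion is
$\pm t^g\prod_{w\in I}(1-t^{\mu_w})^{\delta_w(I)-1}$, see \cite{EN}. For $x=x_{\rm can}$,
formula \eqref{eq:chern} gives $c(e_x)=\sum_{w\in I}(\delta_w(I)-1)\mu_w$ on $M_I$, so $g=0$ by
(T1). By \eqref{eq:torres1}, deleting a leaf does not change the sign, and for the unknot the
sign is $+$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Two components with zero framings}

Let $L\subset S^3$ have two components, both with framing $0$, and linking number $k>0$. Neither
intermediate surgery is a rational homology sphere. Here $\cS=\Z^2$, $\ve_\cV=-1$ and
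$\ve_{\{1\}}=\ve_{\{2\}}=0$. For large $x_1,x_2$, Theorem \ref{thm:main} gives
\[
 \ssw_x(Y_L)=\sum_{\substack{y\leq x\\ y\equiv x\ ({\rm mod}\ k)}}z_\cV(y)-\frac{x_1x_2}k .
\]
For the $(2,4)$ torus link we have $k=2$ and, with $t_w=t^{\mu_w}$,
\[
 \sum_yz_\cV(y)\,t_1^{y_1}t_2^{y_2}=\frac{t_1t_2(1+t_1t_2)}{(1-t_1)(1-t_2)} .
\]
At $x=(2i+1,2j+1)$ we get
\[
 (i+1)(j+1)+ij-\frac{(2i+1)(2j+1)}2=\frac12,
\]
and in the other three classes we get $0$. These are the Seiberg--Witten invariants of the link
of the $D_4$ singularity with the reversed orientation, which is the manifold $Y_L$.

\subsection{An indefinite plumbing}

Let $\Gamma$ have a central vertex of weight $-1$ and three leaves of weights $-2,-3,-5$. After
surgery on the leaves, the central knot has $\Lambda=1/30>0$, and the homology of its exterior is
generated by $\ell$. By \eqref{eq:tree} and \eqref{eq:torres2},
\[
 \cH_{x_{\rm can}}(s)=\frac{1-s^{30}}{s\,(1-s^6)(1-s^{10})(1-s^{15})},
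 \qquad\cH^{\rm pol}_{x_{\rm can}}(s)=\frac1s .
\]
For a leaf of weight $-a$ the corresponding series is $\sum_{j\geq0}(aj+1)s^j$, whose polynomial
part is zero. On the whole plumbing $c_1(x_{\rm can})^2=\sign(W)=-2$. Adding the four identities
given by Corollary \ref{cor:knot}, we obtain $\ssw(Y_L)=1$. This is the Casson invariant of
$Y_L=-\Sigma(2,3,5)$.

\subsection{Algebraically split links}\label{ss:split}

Let $Y=S^3$, and let $\Lambda$ be diagonal with entries $f_w$, at least two of them zero. Only
the sets $I$ containing $I_0=\{w:f_w=0\}$ contribute to \eqref{eq:general}. For these, $Z_{I,x}$
is a Laurent polynomial by Lemma \ref{lem:stable}, and $P_I(p)$ selects exactly one value of each
coordinate outside $I$. For $x\in\cS_\sigma$ we find
\[
 -\ve(L)\ssw_\sigma(Y_L)=\sum_{I\supset I_0}\ \prod_{w\notin I}\sgn(-f_w)
 \sum_{g\in\bigoplus_{w\in I}\Z f_w\mu_w}z_I(x+g).
\]
Up to notation, this is Turaev's formula \cite[(0.b)]{TuS}. Thus that formula and the one of
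Braun and N\'emethi are both cases of \eqref{eq:general}.

\end{document}
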